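\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}

\title[Coble fourfold and five isotropic vectors]{Coble fourfold, five isotropic vectors,\\ and conic bundles}
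\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov, Kuznetsov, and Shramov found two equivariant small resolutions of the Coble fourfold.
We give a short proof of their theorem by linear algebra: both resolutions, their symmetries,
and the map between them come from the Gram matrix of five isotropic vectors with zero sum.
As an application, we also reprove their theorems on conic bundle structures of $\fS_6$-invariant quartic threefolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero.
Put $\bp_d=x_1^d+\ldots+x_6^d$, and let $\P^4\subset\P^5$ be the hyperplane $\bp_1=0$.
The {\sf $\fS_6$-invariant quartics} in it form the pencil
\[
X_t=\{\bp_4-t\bp_2^2=0\},\qquad t\in\Bbbk\cup\{\infty\}.
\]
The member $X_{1/4}$ is the {\sf Igusa quartic}.
Its singular locus is the {\sf Cremona--Richmond configuration} $\CR$, the union of the $15$ translates of the line
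$x_1=x_2$, $x_3=x_4$, $x_5=x_6$.
The {\sf Coble fourfold} is
\begin{equation}\label{eq:coble}
\cY=\big\{\bp_1=0,\ x_0^2=\bp_4-\tfrac14\bp_2^2\big\}\subset\P(2,1^6).
\end{equation}
We write $\pi\colon\cY\to\P^4$ for the double covering and $\sigma$ for its involution $x_0\mapsto-x_0$.
The variety $\cY$ is normal, and $\pi$ identifies its singular locus with $\CR$.

We always let $\fS_6$ act on $\cY$ by the {\sf twisted action}: an element permutes $x_1,\ldots,x_6$ and multiplies $x_0$ by its sign.
The images of the usual subgroups $\fS_5$ and $\fS_{4,2}=\fS_4\times\fS_2$ under outer automorphisms of $\fS_6$ are called {\sf non-standard}.

Let $S$ be the quintic del Pezzo surface, with its action of $\Aut(S)\cong\fS_5$.
Let $\cY_{4,2}$ be the blow up of four general points of $\P^2\times\P^2$, and let $p_1\colon\cY_{4,2}\to\P^2$ be the map to the first factor.
Our main goal is a simple proof of the following result of Cheltsov, Kuznetsov, and Shramov.

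\begin{theorem}[\cite{CKS}]\label{theorem:coble}
The following assertions hold.
\begin{itemize}
\item[(i)]
Each non-standard subgroup $\fS_{4,2}\subset\fS_6$ admits an equivariant small resolution $\rho_{4,2}\colon\cY_{4,2}\to\cY$.
\item[(ii)]
There is a rank $3$ bundle $\cU_3$ on $S$, with projectivization $p\colon\cY_{5,1}=\P_S(\cU_3)\to S$,
such that each non-standard subgroup $\fS_5\subset\fS_6$ admits an equivariant small resolution $\rho_{5,1}\colon\cY_{5,1}\to\cY$.
\item[(iii)]
Both resolutions are isomorphisms over $\cY\setminus\CR$.
For each of these subgroups, an equivariant small resolution is unique up to composition with $\sigma$.
\item[(iv)]
Let $\fS_4$ be a subgroup of a non-standard $\fS_5$, let $\fS_{4,2}$ be its product with its centralizer,
and let $\varphi\colon S\to\P^2$ be the $\fS_4$-equivariant contraction.
For either choice of $\rho_{4,2}$ and the matching choice of $\rho_{5,1}$, there is exactly one $\fS_4$-equivariant small birational map
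$\theta_1\colon\cY_{5,1}\dashrightarrow\cY_{4,2}$ with
\[
\rho_{4,2}\circ\theta_1=\rho_{5,1}
\qquad\text{and}\qquad
p_1\circ\theta_1=\varphi\circ p.
\]
\end{itemize}
\end{theorem}

In \cite{CKS} the two resolutions are built independently.
The first comes from a toric map to the Perazzo cubic followed by a projection.
The second uses the conormal bundle of $S\subset\P^5$, a resolution of the Segre cubic, and the projective duality between that cubic and $X_{1/4}$.
They are then compared by an elementary transformation of vector bundles, and the comparison is also what determines the action in~(ii).
The later account \cite{Verra} refers to \cite{CKS} for the identification of the branch divisor, and we know of no other complete proof.

We use one construction instead.
Take five tensors $m_i=\lambda_i\otimes\mu_i\in\Bbbk^2\otimes\Bbbk^2$ with zero sum.
Then the Gram identity
\[
\det(m_1,m_2,m_3,m_4)^2=\det\big((m_i,m_j)\big)_{i,j\leqslant4}
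\]
is the equation \eqref{eq:coble}.
The resolution $\rho_{5,1}$ records the five points $[\lambda_i]\in\P^1$.
It is birational because a Gram matrix determines vectors up to an isometry, and the action is twisted because a determinant is alternating.
Putting $[\lambda_5]=\infty$ gives an open subset common to $\cY_{5,1}$ and $\P^2\times\P^2$, which yields (i) and (iv) together.

The same chart gives the other two main results of \cite{CKS}.
For $\tau\in\Bbbk\cup\{\infty\}$ put
\[
\cX_\tau=\big\{x_0+\tfrac\tau2\bp_2=0\big\}\subset\cY,\qquad
t=\frac{\tau^2+1}4,\qquad
\fD=\left\{\frac14,\frac12,\frac16,\frac7{10}\right\}.
\]
Eliminating $x_0$ shows that $\pi\colon\cX_\tau\to X_t$ is an isomorphism for $\tau\ne\infty$,
while $\cX_\infty$ is the double cover of the quadric $\bp_2=0$ branched along $\bp_4=0$.
Let $\cX^{5,1}_\tau\subset\cY_{5,1}$ and $\cX^{4,2}_\tau\subset\cY_{4,2}$ be the preimages of $\cX_\tau$.

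\begin{theorem}[\cite{CKS}]\label{theorem:pencils}
The morphisms $\cX^{5,1}_\tau\to\cX_\tau$ and $\cX^{4,2}_\tau\to\cX_\tau$ are birational contractions, small if $\tau\ne0$.
They are equivariant for $\fA_5$ and $\fS_{4,2}\cap\fA_6$ respectively, and for $\fS_5$ and $\fS_{4,2}$ if $\tau=0,\infty$.
Their compositions with $\pi$ have the same equivariance; these are birational contractions onto $X_t$ if $\tau\ne\infty$, small if $\tau\ne0,\infty$.
The threefold $\cX^{5,1}_\tau$ is smooth exactly when $t\notin\fD$.
\end{theorem}

Let $\{\Delta_s\}\subset|-2K_S|$ be the Wiman--Edge pencil, parameterized as in \S\ref{subsection:equation}.

\begin{theorem}[\cite{CKS}]\label{theorem:conic}
For every $\tau$ the morphism $p\colon\cX^{5,1}_\tau\to S$ is a flat $\fA_5$-equivariant conic bundle, and it is $\fS_5$-equivariant if $\tau=0,\infty$.
If $t\notin\fD$, it is standard, that is, it has smooth total space and relative Picard rank $1$.
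For one of the two choices of $\rho_{5,1}$, its discriminant is $\Delta_{s(\tau)}$ with
\[
s(\tau)=\frac{\tau^3-\tau}{5\tau^2+3}.
\]
\end{theorem}

Several ingredients are borrowed.
The varieties $\cY_{5,1}$ and $\cY_{4,2}$ go back to Farkas and Verra \cite{FV}.
Symmetric determinantal equations of the Igusa quartic are known, see \cite[Proposition~7.1]{Manivel} and, for the matrices used here, \cite{CFS}.
Writing isotropic vectors as $\lambda_i\otimes\mu_i$ is the spinor-helicity formalism of particle physics, see \cite{EPS}.
For five vectors it was related in \cite{BDG} to $\Gr(3,6)$, of which $\cY$ is a torus quotient \cite{DO}.
The pentagons of \S\ref{subsection:determinant} are those of \cite{HMSV}.
The singular points of $X_t$ were found by van der Geer \cite{Geer}.
From \cite{CKS} we keep two ideas: uniqueness follows from the rank of the invariant class group,
and a discriminant can be computed over $\P^2$ and extended by symmetry.
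No result of \cite{CKS} is used in the proofs.

\smallskip
The paper is organized as follows.
Theorem~\ref{theorem:coble} is proved in \S\ref{section:resolutions}, and Theorems~\ref{theorem:pencils} and~\ref{theorem:conic} are proved in \S\ref{section:conic}.

\smallskip
Projectivizations parameterize lines.
Resolutions are projective and are considered up to isomorphism over $\cY$; see Remark~\ref{remark:maps} for uniqueness of the maps themselves.
A birational morphism is {\sf small} if its exceptional locus has codimension at least $2$.

\section{Resolutions of the Coble fourfold}\label{section:resolutions}

In this section $(ijkl)$ always denotes an even permutation of $(1234)$.

\subsection{Igusa quartic as a determinant}\label{subsection:determinant}

Let $W$ be the space of symmetric $5\times5$ matrices $A=(A_{ij})$ with zero diagonal and zero row sums.
Such a matrix is given by six entries $A_{ij}$, $i<j\leqslant4$, subject only to the condition that their sum is zero.
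Thus $\dim W=5$.
The group $\fS_5$ acts on $W$ by permuting indices.
There is also an involution
\[
\iota\colon W\to W,\qquad \iota(A)_{ij}=A_{kl},
\]
which commutes with $\fS_4$.
Its fixed vectors are the matrices with zero fifth row.
The quartic
\[
D(A)=\det(A_{ij})_{i,j\leqslant4}
\]
is the discriminant of the form induced by $A$ on $\Bbbk^5/\Bbbk(1,\ldots,1)$, so it is $\fS_5$-invariant.
It is non-zero: take $A_{12}=-A_{34}=1$ and let the other four of the six entries vanish.

\begin{lemma}\label{lemma:igusa}
The representation $W$ is irreducible.
It can be identified with the hyperplane $\{\bp_1=0\}\subset\Bbbk^6$ so that:
\begin{itemize}
\item[(i)]
$\fS_5$ acts on $\P(W)=\P^4$ through a non-standard embedding $\fS_5\hookrightarrow\fS_6$, which preserves signs of permutations;
\item[(ii)]
$\iota$ is a permutation of coordinates of cycle type $[2,2,2]$;
\item[(iii)]
$D=\bp_4-\frac14\bp_2^2$;
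\item[(iv)]
if $[A]\notin\CR$, then $\rk A\geqslant3$ and $A$ has no zero row.
\end{itemize}
\end{lemma}

\begin{proof}
The complete graph on five vertices contains twelve pentagons.
They form two $\fA_5$-orbits, which are swapped by odd permutations and also by passing to the complementary pentagon $C\mapsto\bar C$.
Let $x_C$ be the sum of the entries $A_{ij}$ over the edges of $C$, so that $x_{\bar C}=-x_C$.
Let $x_1,\ldots,x_6$ be the forms $x_C$ for the orbit of the pentagon $(1,2,3,4,5)$.
Each edge lies in three of these pentagons, hence $\sum x_i=0$.

The action of $\fS_5$ on the six pairs $\{C,\bar C\}$ is its action on its Sylow $5$-subgroups,
or equivalently that of $\mathrm{PGL}_2(\mathbf F_5)$ on $\P^1(\mathbf F_5)$.
This is the non-standard embedding; it is $3$-transitive and takes transpositions to permutations of type $[2,2,2]$.
An element of $\fS_5$ permutes the $x_i$ accordingly and multiplies them all by its sign.
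By $2$-transitivity the hyperplane $\bp_1=0$ is irreducible.
So the non-zero equivariant map $(x_1,\ldots,x_6)$ from $W$ to this hyperplane is an isomorphism, which proves~(i).

Our six pentagons are $(i,j,k,l,5)$, with $(ijkl)$ taken up to reversal.
Eliminating $A_{i5}$ and $A_{l5}$, we write the corresponding forms as
\begin{equation}\label{eq:pentagon}
x_{ijkl}=A_{jk}-2A_{il}-A_{ik}-A_{jl}.
\end{equation}
Hence $\iota$ swaps $x_{ijkl}$ and $x_{jilk}$, which proves~(ii).

A monomial of degree $4$ in six variables either involves at most three of them, or is determined by the two that it omits.
By $3$-transitivity, $\fS_5$ and $\fS_6$ have the same orbits on these monomials, and so the same invariant quartics.
Therefore
\[
D=\alpha\big(\bp_4-\tfrac14\bp_2^2\big)+\beta\bp_2^2.
\]
By~(ii), the matrices with zero fifth row form a line of $\CR$.
Both $D$ and $\bp_4-\frac14\bp_2^2$ vanish on this line and $\bp_2$ does not, so $\beta=0$.
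Multiplying all $x_i$ by one constant, we get~(iii).

By symmetry, every matrix with a zero row lies in $\CR$.
A matrix of rank at most $2$ is a singular point of $D=0$, since its $3\times3$ minors vanish.
This proves~(iv).
\end{proof}

From now on we view $\cY$ as the variety of points $(x_0:A)$ with $x_0^2=D(A)$.

\subsection{The $\P^2$-bundle}\label{subsection:bundle}

We use the classical model of $S$ as the moduli space of five points on a line, see \cite{DO} or \cite{DFL}.
Consider quintuples $\lambda=(\lambda_1,\ldots,\lambda_5)$ of non-zero vectors in $\Bbbk^2$, no three of which are proportional.
Then $S$ is their geometric quotient by $\mathrm{GL}_2$ and by rescalings of the $\lambda_i$.
The group $\fS_5$ permutes the vectors.
The ten lines on $S$ are the curves $L_{ij}$ on which $\lambda_{ij}=\det(\lambda_i,\lambda_j)$ vanishes.

Let $\lambda^\perp\subset\Bbbk^5$ be the three-dimensional space of linear relations between the $\lambda_i$.
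We regard $\Lambda^2\lambda^\perp$ as the space of skew-symmetric matrices $\mu=(\mu_{ij})$ with rows in $\lambda^\perp$, and define a linear map
\begin{equation}\label{eq:product}
\Lambda^2\lambda^\perp\to W,\qquad A_{ij}=\lambda_{ij}\mu_{ij}.
\end{equation}
The row sums of $A$ do vanish, since they equal $\det(\lambda_i,\sum_j\mu_{ij}\lambda_j)$.

The map \eqref{eq:product} is injective.
Indeed, if $A=0$, then each row of $\mu$ has at most one non-zero entry; being a relation between non-zero vectors, it is zero.
The image of \eqref{eq:product} does not change under $\mathrm{GL}_2$, nor when $\lambda_i$ is replaced by $c_i\lambda_i$
(divide $\mu_{ij}$ by $c_ic_j$).
So the images form an $\fS_5$-equivariant rank $3$ subbundle $\cU_3\subset W\otimes\cO_S$, and we set
\[
\cY_{5,1}=\P_S(\cU_3)\subset S\times\P(W).
\]

Since $\dim\lambda^\perp=3$, every $\mu\in\Lambda^2\lambda^\perp$ is decomposable.
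This means that $\mu_{ij}=\det(\mu_i,\mu_j)$ for some $\mu_1,\ldots,\mu_5\in\Bbbk^2$ such that the tensors
\[
m_i=\lambda_i\otimes\mu_i\in M=\Bbbk^2\otimes\Bbbk^2
\]
have zero sum.
Then $A$ is the Gram matrix of the $m_i$ for the symmetric form $\det\otimes\det$ on~$M$.
This form has determinant $1$ in the standard basis, so
\begin{equation}\label{eq:gram}
\delta^2=D(A),\qquad\text{where}\quad\delta=\det(m_1,m_2,m_3,m_4).
\end{equation}
If $\lambda_i=(\lambda_i',\lambda_i'')$, the Laplace expansion gives
\begin{equation}\label{eq:laplace}
\delta=\sum_{(ijkl),\ i<j}\lambda'_i\lambda'_j\lambda''_k\lambda''_l\,\mu_{ij}\mu_{kl},
\end{equation}
which is a quadratic form in $\mu$.
The rescalings above do not change the $m_i$.
A pair $(g,h)\in\mathrm{GL}_2\times\mathrm{GL}_2$ multiplies $A$ by $\det g\det h$, and $\delta$ by the square of this number.
Hence $\delta$ descends to a quadratic form on $\cU_3$, and by \eqref{eq:gram} we get a morphism
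\[
\rho_{5,1}\colon\cY_{5,1}\to\cY,\qquad([\lambda],[A])\mapsto(\delta:A).
\]

\begin{proposition}\label{proposition:51}
The morphism $\rho_{5,1}$ is $\fS_5$-equivariant, is an isomorphism over $\cY\setminus\CR$, and has fibers of dimension at most $1$.
In particular, it is a small resolution.
\end{proposition}

\begin{proof}
As $\sum m_i=0$, a permutation of the five tensors multiplies $\delta$ by its sign.
By Lemma~\ref{lemma:igusa}(i), this is equivariance for the twisted action.

Suppose that two points of $\cY_{5,1}$ have the same image outside $\CR$.
Represent them by tensors $m_i=\lambda_i\otimes\mu_i$ and $\tilde m_i=\tilde\lambda_i\otimes\tilde\mu_i$ with the same $A$ and the same $\delta$.
By Lemma~\ref{lemma:igusa}(iv), all these tensors are non-zero and $\rk A\geqslant3$.
The span of the $m_i$ has dimension exactly $\rk A$, because $\rk A=4$ if the span is all of $M$.
So this span is non-degenerate, and the relations between the $m_i$ form the kernel of $A$.
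The same holds for the $\tilde m_i$, so $m_i\mapsto\tilde m_i$ is an isometry of the spans.

This isometry comes from an element of $\mathrm{SO}(M)$.
If $\rk A=4$, its determinant is $1$ because it preserves $\delta\ne0$.
If $\rk A=3$, we extend it to the orthogonal line with the appropriate sign.
Since $\mathrm{SL}_2\times\mathrm{SL}_2\to\mathrm{SO}(M)$ is surjective, there are $g,h\in\mathrm{SL}_2$ with
\[
\tilde\lambda_i\otimes\tilde\mu_i=g\lambda_i\otimes h\mu_i\ne0\qquad\text{for all }i.
\]
Hence $\lambda$ and $\tilde\lambda$ define the same point of $S$, and our two points coincide.

Thus $\rho_{5,1}$ is injective on the preimage of $\cY\setminus\CR$.
This preimage is non-empty, as each fiber of $p$ maps onto a plane in $\P(W)$.
It follows that $\rho_{5,1}$ is birational, and by Zariski's main theorem it is an isomorphism over $\cY\setminus\CR$.

Finally, the fiber of $\cY_{5,1}\to\P(W)$ over $[A]$ is a closed subset of $S$.
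If it is all of $S$, then $A$ lies in every fiber of $\cU_3$.
But the intersection of these fibers is a proper subrepresentation of~$W$, hence zero.
So all fibers of $\rho_{5,1}$ have dimension at most $1$, and $\dim\rho_{5,1}^{-1}(\CR)\leqslant2$.
\end{proof}

\subsection{The blow up}\label{subsection:blowup}

Let $V=\Bbbk^4/\Bbbk\one$, where $\one=(1,1,1,1)$, and let $P_1,\ldots,P_4\in\P(V)$ be the images of the basis vectors.
Away from the four lines $L_{i5}$, a point of $S$ can be written as
\[
\lambda_i=(z_i,1)\quad(i\leqslant4),\qquad\lambda_5=(1,0).
\]
Here no three $z_i$ are equal, and $z$ is defined up to affine transformations of $\Bbbk$.
This identifies
\[
S^\circ=S\setminus\bigcup_iL_{i5}\quad\text{with}\quad\P(V)\setminus\{P_1,\ldots,P_4\},
\]
and the identification is the restriction of the $\fS_4$-equivariant contraction $\varphi$.

For such $\lambda$, forgetting the fifth coordinate identifies $\lambda^\perp$ with the space of vectors in $\Bbbk^4$ with zero sum.
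The skew-symmetric $4\times4$ matrices with zero row sums are given by $\mu_{ij}=w_k-w_l$ for a unique $w\in V$.
So \eqref{eq:product} and \eqref{eq:laplace} become
\begin{equation}\label{eq:chart}
A_{ij}=(z_i-z_j)(w_k-w_l),\qquad\delta=\det(zw,z,w,\one),
\end{equation}
where $zw$ is the coordinatewise product; the second formula is again a Laplace expansion.
We have obtained an isomorphism
\begin{equation}\label{eq:omega}
p^{-1}(S^\circ)\cong\Omega:=S^\circ\times\P(V)\subset\P(V)\times\P(V).
\end{equation}
It is $\fS_4$-equivariant, since permuting the coordinates of $z$ and $w$ permutes the $A_{ij}$ up to a common sign.
Moreover, \eqref{eq:chart} has an extra symmetry: swapping $z$ and $w$ replaces $(\delta:A)$ by $(-\delta:\iota(A))$.
By Lemma~\ref{lemma:igusa}(ii), this is the twisted action of $\iota\in\fS_6$.

Four general points of $\P^2\times\P^2$ can be moved by $\mathrm{PGL}_3\times\mathrm{PGL}_3$ to the points $(P_i,P_i)$.
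So we take $\cY_{4,2}$ to be the blow up of the latter points, with $\iota$ acting by the swap.
It contains $\Omega$ as an open subset.
The group $\fS_4\times\langle\iota\rangle\subset\fS_6$ has order $48$, so it is the whole centralizer of $\iota$, that is, a non-standard $\fS_{4,2}$.

\begin{proposition}\label{proposition:42}
The restriction of $\rho_{5,1}$ to $\Omega$ extends to an $\fS_{4,2}$-equivariant morphism $\rho_{4,2}\colon\cY_{4,2}\to\cY$.
It is an isomorphism over $\cY\setminus\CR$ and has fibers of dimension at most~$1$.
In particular, it is a small resolution.
\end{proposition}

\begin{proof}
The six forms $A_{ij}$ in \eqref{eq:chart} have no common zero on $\Omega$, since \eqref{eq:product} is injective.
For $z=P_4$ they vanish only if $w_1=w_2=w_3$, that is, $w=P_4$.
Near $(P_4,P_4)$ they are unit multiples of the differences $z_i-z_j$ and $w_i-w_j$ with $i<j\leqslant3$, which generate the maximal ideal.
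By symmetry, the forms generate the ideal sheaf of the four points $(P_i,P_i)$.
Therefore $\cY_{4,2}$ is the closure of the graph of the map they define:
\[
\cY_{4,2}\subset\P(V)\times\P(V)\times\P(W).
\]
The rational section $\delta$ of the pullback of $\cO_{\P(W)}(2)$ is regular on $\cY_{4,2}$, because its square $D(A)$ is.
This gives a birational morphism $\rho_{4,2}$, and it is equivariant by the discussion above.

Each fiber of $\rho_{4,2}$ embeds into $\P(V)\times\P(V)$.
There the complement of $\Omega\cup\iota(\Omega)$ is the finite set of points $(P_i,P_j)$.
On $\Omega$ the morphism equals $\rho_{5,1}$, and on $\iota(\Omega)$ it equals $\iota\circ\rho_{5,1}\circ\iota$.
So by Proposition~\ref{proposition:51} all fibers have dimension at most $1$, and those over $\cY\setminus\CR$ are finite.
Zariski's main theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:coble}}\label{subsection:proof}

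The non-standard subgroups of each type are conjugate in $\fS_6$, and so are the pairs $\fS_4\subset\fS_5$ in~(iv).
It is thus enough to treat the subgroups used above.
Propositions~\ref{proposition:51} and~\ref{proposition:42} give (i), (ii), and the first half of~(iii).

For~(iv), let $\theta_1$ be the birational map \eqref{eq:omega}.
Both equalities hold by construction, and they persist when both resolutions are composed with $\sigma$.
The first equality forces $\theta_1=\rho_{4,2}^{-1}\circ\rho_{5,1}$, so $\theta_1$ is unique and small.

It remains to prove uniqueness in~(iii).
Let $G$ be $\fS_5$ or $\fS_{4,2}$, and let $\rho\colon Z\to\cY$ be the resolution constructed for $G$.
Since $\rho$ is small, $\Cl(\cY)\cong\Pic(Z)$.
The $G$-invariant part of this group has rank $2$.
Indeed, $\Pic(S)$ is generated by the ten lines, which $\fS_5$ permutes transitively;
and $\fS_{4,2}$ is transitive on the two factors and on the four exceptional divisors.
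So, with $H=\pi^*\cO(1)$, the space
\[
N=\big((\Cl(\cY)\otimes\Q)/\Q H\big)^G
\]
is a line.
The involution $\sigma$ acts on $N$ by $-1$, since $B+\sigma(B)=\pi^*\pi_*B$ for every Weil divisor $B$.

Let $Z'\to\cY$ be any $G$-equivariant small resolution, and let $B$ be the image of a $G$-invariant ample divisor on $Z'$.
By smallness,
\begin{equation}\label{eq:proj}
Z'\cong\Proj_{\cY}\bigoplus_{n\geqslant0}\cO_\cY(nB),
\end{equation}
see \cite[Lemma~6.2]{KM}.
The right hand side depends only on the ray spanned by $B$ in $N$.
The class of $B$ in $N$ is non-zero, as otherwise $Z'\cong\cY$ would be singular.
The line $N$ has two rays, and $\sigma$ swaps them.
Hence the resolution is $\rho$ or $\sigma\circ\rho$.
\qed

\smallskip
The next two remarks are not used later.

\begin{remark}\label{remark:maps}
Let $\rho'\colon Z\to\cY$ be a $G$-equivariant small resolution with the same source and the same action as $\rho$.
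Both morphisms map $Z$ to its anticanonical model, so they differ by an automorphism of $\cY$ commuting with $G$.
Since $-K_\cY=3H$ and $\Cl(\cY)$ is torsion free, automorphisms of $\cY$ descend to $\P^4$.
The classical equality $\Aut(X_{1/4})=\fS_6$ (see \cite[\S3.3]{Hunt}) then gives $\Aut(\cY)=\fS_6\times\langle\sigma\rangle$.
The centralizers of $\fS_5$ and $\fS_{4,2}$ in this group are $\langle\sigma\rangle$ and $\langle\sigma,\iota\rangle$.
So the maps themselves are unique up to $\sigma$ and, for $\rho_{4,2}$, the order of the two factors $\P^2$.
\end{remark}

\begin{remark}
Our bundle $\cU_3$ is the one in \cite{CKS}.
By \eqref{eq:chart}, the morphism $S\to\Gr(3,W)$ is given on $S^\circ$ by cubics in $z$ without common zeros.
Since the class $c_1(\cU_3^\vee)$ is $\fS_5$-invariant, it equals $-K_S$.
The space $H^0(S,-K_S)$ and the space of quadrics cutting out $S\subset\P^5$ are irreducible representations of $\fS_5$, see \cite[Lemma~1, Proposition~2]{SB}.
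The first fact shows that $S$ is embedded anticanonically into some $\P^5\subset\P(\Lambda^3W)$.
As $\Gr(3,W)$ contains no $\P^5$, the second shows that $S=\Gr(3,W)\cap\P^5$.
So $\cU_3$ is the tautological bundle on this linear section, which is its definition in \cite[\S2.2]{CKS}.
\end{remark}

\section{Conic bundles and invariant quartics}\label{section:conic}

In this section $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.
Besides $x_1,\ldots,x_6$ we use coordinates $c_i,n_i$ with $c_1+c_2+c_3=0$, in which the six $x$-coordinates are $c_i\pm n_i$.
The line $n_1=n_2=n_3=0$ belongs to $\CR$, and equation \eqref{eq:coble} reads
\begin{equation}\label{eq:cn}
x_0^2=12\sum c_i^2n_i^2-2\Big(\sum c_i^2\Big)\Big(\sum n_i^2\Big)+2\sum n_i^4-\Big(\sum n_i^2\Big)^2.
\end{equation}

\subsection{Singular points}

For $\tau\ne\infty$ the next lemma is contained in \cite[Theorem~4.1]{Geer}.
We include the short proof.

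\begin{lemma}\label{lemma:singular}
Outside $\CR$, the threefold $\cX_\tau$ has finitely many singular points, and it has some exactly when $t\in\{\frac12,\frac16,\frac7{10}\}$.
If $\tau\ne0$, then $\cX_\tau\cap\CR$ is a finite set of nodes of $\cX_\tau$.
\end{lemma}

\begin{proof}
For any $\tau$, at a singular point of $\cX_\tau$ the differential $d\bp_4$ is a combination of $d\bp_1$ and $d\bp_2$.
So $x_1,\ldots,x_6$ are roots of one cubic $x^3-\alpha x-\beta$.
They therefore take either two values, or three values with zero sum.
The multiplicities $(2,2,2)$ and $(4,2)$ give points of $\CR$, and $(3,2,1)$ contradicts $\bp_1=0$.
The remaining multiplicities give the orbits of
\[
(1:-1:0:0:0:0),\quad(1:1:1:-1:-1:-1),\quad(5:-1:-1:-1:-1:-1),
\]
where $t=\bp_4/\bp_2^2$ equals $\frac12$, $\frac16$, $\frac7{10}$.
Conversely, the coordinates of each of these points satisfy such a cubic.
Multiplying by $x$ and summing gives $\alpha=t\bp_2$, which says that the point is singular on $X_t$.

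Now let $\tau\ne0$.
On $\cX_\tau\cap\CR$ we have $x_0=\bp_2=0$.
So up to a permutation such a point has $n=0$ and $c=(1,\omega,\omega^2)$, where $\omega$ is a primitive cubic root of unity.
In the chart $c_1=1$, the functions $\bp_2,n_1,n_2,n_3$ are local coordinates on $\P^4$ at this point.
The equation of $\cX_\tau$ eliminates $\bp_2$, and \eqref{eq:cn} becomes
\[
x_0^2=12(n_1^2+\omega^2n_2^2+\omega n_3^2)+(\text{terms of order at least }3).\qedhere
\]
\end{proof}

\subsection{Equation of the conic bundle}\label{subsection:equation}

We diagonalize the Klein four-group in $\fS_4$.
Put
\[
\chi_1=(1,-1,-1,1),\qquad\chi_2=(-1,1,-1,1),\qquad\chi_3=(-1,-1,1,1),
\]
and write $z=\frac12\sum u_i\chi_i$ and $w=\frac12\sum v_i\chi_i$.
In the coordinates $u$, the points $P_1,\ldots,P_4$ are $(\pm1:\pm1:1)$.
The sextics
\begin{align*}
\Phi_0&=(u_2^2-u_3^2)(u_3^2-u_1^2)(u_1^2-u_2^2),\\
\Phi_\infty&=\sum u_i^6+\Big(\sum u_i^2\Big)\Big(\sum u_i^4\Big)-12u_1^2u_2^2u_3^2
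\end{align*}
are singular at these points, so they define sections of $\cO_S(-2K_S)$.
The {\sf Wiman--Edge pencil} consists of the curves $\Delta_s=\{\Phi_0+s\Phi_\infty=0\}\subset S$.
Each of them is $\fA_5$-invariant, see \cite{Edge}.

\begin{lemma}\label{lemma:equation}
For one of the two choices of $\rho_{5,1}$, the threefold $\cX^{5,1}_\tau$ is given in $\Omega$ by the following quadratic form in $v$:
\begin{equation}\label{eq:q}
q_\tau=\sum d_iv_i^2-\frac{4\tau}3\Big(\sum u_iv_i\Big)^2,\qquad
d_i=u_j^2-u_k^2+\tau(2u_i^2+u_j^2+u_k^2).
\end{equation}
This form is non-zero for every $u\in S^\circ$, and
\begin{equation}\label{eq:det}
3\det q_\tau=(5\tau^2+3)\Phi_0+(\tau^3-\tau)\Phi_\infty.
\end{equation}
For $\tau=\infty$ one takes the leading coefficients in $\tau$.
\end{lemma}

\begin{proof}
We have $z_j-z_k=u_j-u_k$ and $z_4-z_i=u_j+u_k$.
Put
\[
r_i=u_iv_i,\qquad c_i=r_i-\tfrac13(r_1+r_2+r_3),\qquad n_i=u_jv_k-u_kv_j.
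\]
Then \eqref{eq:chart} gives $A_{jk}=r_k-r_j-n_i$ and $A_{i4}=r_k-r_j+n_i$.
The form \eqref{eq:pentagon} with indices $(i,j,k,4)$ equals $-3(c_i+n_i)$, and $\iota$ changes the sign of $n_i$.
So, after rescaling homogeneous coordinates, the six $x$-coordinates are $c_i\pm n_i$.
By Lagrange's identity,
\[
\tfrac12\bp_2=\sum c_i^2+\sum n_i^2=\sum u_i^2v_i^2+\Big(\sum u_i^2\Big)\Big(\sum v_i^2\Big)-\frac43\Big(\sum u_iv_i\Big)^2.
\]
Since $\chi_i^2=\one$ and $\chi_j\chi_k=\chi_i$, we have $4zw\equiv\sum(u_jv_k+u_kv_j)\chi_i$ modulo $\one$.
By \eqref{eq:chart}, the coordinate $x_0$ is then a constant multiple of
\[
-\sum(u_jv_k+u_kv_j)n_i=\sum(u_j^2-u_k^2)v_i^2.
\]
Evaluating \eqref{eq:cn} at $u=(1,0,0)$, $v=(0,1,0)$ shows that the constant is $\pm1$.
Composing with $\sigma$ if necessary, we make it $1$.
This proves \eqref{eq:q}.

The form $q_0$ vanishes only if $u_1^2=u_2^2=u_3^2$, that is, outside $S^\circ$.
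For $\tau\ne0$, the mixed terms of $q_\tau$ vanish only if $u$ has a single non-zero coordinate $u_i$.
In that case the coefficient of $v_i^2$ is $\frac23\tau u_i^2\ne0$.

As $q_\tau$ is a diagonal form plus a form of rank one, we have
\[
3\det q_\tau=3d_1d_2d_3-4\tau\sum u_i^2d_jd_k.
\]
So both sides of \eqref{eq:det} are cyclically symmetric cubic forms in $u_1^2,u_2^2,u_3^2$.
At $(u_1^2,u_2^2,u_3^2)=(a,b,0)$ the left hand side is
\[
\big(\tau(a+b)+a-b\big)\big(\tau^2(2a^2-ab+2b^2)-2\tau(a^2-b^2)-3ab\big).
\]
This equals the right hand side, because there $\Phi_0=-ab(a-b)$ and $\Phi_\infty=(a+b)(2a^2-ab+2b^2)$.
Hence the difference of the two sides is a multiple of $u_1^2u_2^2u_3^2$.
Both sides vanish at $u=(1,1,1)$, so the difference is zero.
\end{proof}

\subsection{Proofs of Theorems~\ref{theorem:pencils} and~\ref{theorem:conic}}

Even permutations preserve $\cX_\tau$, and odd ones take it to $\cX_{-\tau}$.
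This gives all the assertions about equivariance.

By Lemma~\ref{lemma:singular}, the ample divisor $\cX_\tau\subset\cY$ is regular in codimension $1$, so it is normal and irreducible.
Its preimage in either resolution is a Cartier divisor.
No component of this divisor lies over $\CR$, because the resolution is small.
Hence the preimage is integral, and its map to $\cX_\tau$ is a birational contraction.
If $\tau\ne0$, the set $\cX_\tau\cap\CR$ is finite and the fibers over it have dimension at most $1$, so the contraction is small.
The assertions about $X_t$ follow, since $\cX_\tau\cong X_t$ for $\tau\ne\infty$.

Let $\tau\ne0$.
The divisor $\cX^{5,1}_\tau$ lies in a smooth fourfold and is singular at most along a curve, so it is normal.
Each point of $\cX_\tau\cap\CR$ is singular on $\cY$, so the fiber over it is a curve by Zariski's main theorem.
Thus over this point $\cX^{5,1}_\tau$ is a non-trivial normal small projective modification of a node.
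\'Etale locally the class group of a node is $\mathbb Z$, so the description \eqref{eq:proj} leaves only two such modifications, namely the two small resolutions.
Hence $\cX^{5,1}_\tau$ is smooth over $\CR$, and by Lemma~\ref{lemma:singular} it is smooth exactly when $t\notin\fD$.
For $\tau=0$, equation \eqref{eq:q} has a singular point at $u=v=(1:0:0)$.
This proves Theorem~\ref{theorem:pencils}.

The threefold $\cX^{5,1}_\tau$ is the zero locus of a quadratic form on $\cU_3$.
By Lemma~\ref{lemma:equation}, over $S^\circ$ it is a flat conic bundle with discriminant $\Delta_{s(\tau)}$.
The $\fA_5$-translates of $S^\circ$ cover $S$: among five points of $\P^1$, no three of which coincide, some point differs from all the others.
Since the conic bundle and the curve $\Delta_{s(\tau)}$ are $\fA_5$-invariant, both conclusions hold over the whole of $S$.

Finally, let $t\notin\fD$.
To find the relative Picard rank we may assume that $\Bbbk=\mathbb C$, by the Lefschetz principle.
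We use the weak Lefschetz theorem in the following form \cite[Proposition~2.1.5]{dCM}.
Let $Z$ be a smooth projective variety, and let $f\colon Z\to\P^n$ be semismall onto its image,
which means that for every $d$ the points with $d$-dimensional fiber form a set of dimension at most $\dim Z-2d$.
If $X\in|f^*\cO(m)|$ is a smooth divisor and $m>0$, then $H^r(Z,\Q)\cong H^r(X,\Q)$ for $r<\dim Z-1$.

By Proposition~\ref{proposition:51}, this applies to $f=\pi\circ\rho_{5,1}$ and $X=\cX^{5,1}_\tau$.
We get
\[
b_2(\cX^{5,1}_\tau)=b_2(\cY_{5,1})=\rk\Pic(S)+1.
\]
So the relative Picard rank is $1$, which completes the proof of Theorem~\ref{theorem:conic}.
\qed

\end{document}
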